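\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vr}{\bm{r}}
\newcommand{\ve}{\bm{e}}
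\newcommand{\vV}{\bm{V}}
\newcommand{\vrho}{\bm{\rho}}
\newcommand{\vlam}{\bm{\lambda}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\IPG}{\textup{\textsc{IPGmax}}}
\newcommand{\CD}{\textup{\textsc{CeilingDescent}}}
\newcommand{\Ext}{\textup{\textsc{Extend}}}

\title{A Short Proof that Nash Equilibria in Adversarial Team\\ Markov Games Are Efficiently Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an adversarial team Markov game, several players with a common payoff randomize independently against one opponent. Kalogiannis et al.\ (ICLR 2023) showed that a stationary $\epsilon$-approximate Nash equilibrium of such a game can be computed in time polynomial in $1/\epsilon$ and the natural parameters. Their proof relies on Moreau envelopes and on the Lagrange multipliers of a nonconvex program. A later proof relies on regularized visitation measures and weakly smooth optimization.

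We give a proof of about one page whose main tools are the minimax theorem for matrix games and a union bound. We maintain an upper bound on the adversary's value and solve one small matrix game per state. Either some row strategy lets the team lower the bound, or the column strategies complete an equilibrium. The process stops within $8|\calS|/((1-\gamma)^4\epsilon^2)$ steps, and its output is an approximate equilibrium from every initial state.

The same two lemmas give short proofs of the original extension theorem and of the guarantee for the original policy gradient method, with its learning rate and number of iterations unchanged.
\end{abstract}

\tableofcontents

\section{Introduction}

Markov games \citep{Shapley53} are the standard model of multi-agent reinforcement learning, and their Nash equilibria are hard to compute in general, even with one state and two players \citep{CDT09}. Efficient algorithms are known when interests are opposed \citep{DFG20} and when they are aligned \citep{LOPP22}. \emph{Adversarial team Markov games} combine the two situations: a team with one objective, but without shared randomness, plays against a single adversary.

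\citet{KAPVCS23} proved that these games admit a fully polynomial-time approximation scheme. Their algorithm, \IPG, drives the team to a nearly stationary point of the adversary's best-response value. Most of their proof goes into finding a matching policy for the adversary. They form a regularized nonconvex program, verify a constraint qualification, identify the Lagrange multipliers with a visitation measure, and carry the multipliers over to a perturbed linear program.

\citet{KYP24} gave a second proof, which also handles bandit feedback. It regularizes the adversary's visitation measure, shows that the resulting max-function has a H\"older continuous gradient despite coupled constraints, and combines inexact gradient descent with gradient domination. Both proofs analyze the value as a nonconvex function of the entire policy. This suggests a question.
\begin{equation}
\parbox{0.82\linewidth}{\centering\emph{Can the tractability of adversarial team Markov games be proved one state at a time, using only matrix games?}}\tag{$\bigstar$}
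\end{equation}
We show that it can.

\subsection{Our Results}

Let $\calS$ be the state space, $\calA_1,\dots,\calA_n$ the action sets of the team, $\calB$ the action set of the adversary, and $\gamma\in[0,1)$ the discount factor. We reprove the main theorem of \citet[Theorem~1.1]{KAPVCS23}, with the same access to the game.\footnote{Numbered references to that paper follow its arXiv version of August 2022.}

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:informal}
A stationary $\epsilon$-approximate Nash equilibrium of an adversarial team Markov game can be computed in time
\[
\mathrm{poly}\left(|\calS|,\ \sum_{k=1}^n|\calA_k|+|\calB|,\ \frac1{1-\gamma},\ \frac1\epsilon\right).
\]
\end{theorem}

The whole proof is in Sections~\ref{sec:algo}--\ref{sec:extend}, and it yields somewhat more than the statement. The number of iterations grows as $1/\epsilon^2$ rather than $1/\epsilon^4$. It does not depend on the number of players, the number of actions, or a distribution mismatch coefficient. The output is an approximate equilibrium for all initial distributions at once, and the time bound counts bit operations.

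Our algorithm is centralized, while the team members in \IPG{} take independent gradient steps. We therefore also prove the two more specific forms of the original result. Nearly stationary points extend to $O(\epsilon)$-approximate equilibria by linear programming (Theorem~\ref{thm:extension}; their Theorem~3.1), and \IPG{} succeeds with its original parameters (Theorem~\ref{thm:ipg}; their Theorem~C.1). The appendices serve only these two statements. No result of \citet{KAPVCS23} is assumed anywhere.

\subsection{Overview of Techniques}

Along with the team's policy $\vx$ we keep a \emph{ceiling}: a vector $\vv$ that satisfies the adversary's Bellman inequalities, and so bounds what the adversary can earn from each state. At each state $s$ we consider a zero-sum matrix game. One side names a team member and an action for that member, and the other names an action of the adversary. The payoff is the amount by which the one-step value falls below $v(s)$. The two halves of the minimax theorem give the following alternative.

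\begin{proposition}[Informal]
Let $H=1/(1-\gamma)$ and $\delta>0$. If one of these games has value above $\delta$, then the team can change its policy at that state and lower the ceiling there by $\delta^2/(4H)$. Otherwise, the optimal column strategies extend $\vx$ to an $H\delta$-approximate Nash equilibrium.
\end{proposition}

For the first case, the optimal row strategy is a lottery over who deviates, which independent players cannot implement. They can imitate it by deviating independently with total probability $\theta$. The gain is then linear in $\theta$, while the error from simultaneous deviations is quadratic. Lowering the ceiling at one state only helps the Bellman inequalities at the others, so states never have to be traded off. Since the ceiling stays in $[0,H]$, the second case must soon occur.

The ingredients have precedents. Applying linear programming duality to unilateral deviations, and making small deviations simultaneously, is the idea of \citet{vSK97} for normal-form games; \citet{AKPVM23} made it approximate. Improving a policy through one-step matrix games goes back to \citet{HK66}, and monotone value--policy pairs are used by \citet{SWYY20}. Our contribution is to combine them, so that the Markov structure costs only a monotonicity argument.

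\section{Preliminaries}

This section fixes the model and records one standard identity.

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$, $\Delta(\cdot)$ for a probability simplex, $\ve_a$ for the point mass at $a$, and $\|\cdot\|$ for the Euclidean norm. Throughout,
\[
S=|\calS|,\qquad N=\sum_{k=1}^n|\calA_k|+|\calB|\ge2,\qquad H=\frac1{1-\gamma}=1+\gamma H.
\]

\subsection{Adversarial Team Markov Games}

The sets $\calS,\calA_1,\dots,\calA_n,\calB$ are finite and nonempty. At state $s$, the team members choose $\bm a=(a_1,\dots,a_n)$ and the adversary chooses $b$. The adversary receives $r(s,\bm a,b)\in[0,1]$, the team members share this loss equally, and the next state is drawn from $\pr(\cdot\,|\,s,\bm a,b)$. The first state is drawn from $\vrho\in\Delta(\calS)$. We extend $r$ and $\pr$ multilinearly to mixed actions.

Explicit tables for $r$ and $\pr$ have size exponential in $n$. As in \citet{KAPVCS23}, we assume an oracle that evaluates $r$ and $\pr$ at given rational mixed actions in polynomial time. The numbers $\gamma$ and $\epsilon$ are rational, and ``polynomial'' allows dependence on their bit lengths.

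\subsection{Policies, Value Function, and Nash Equilibria}

\paragraph{Policies.} A stationary policy of player $k$ is a point $\vx_k\in\calX_k=\Delta(\calA_k)^{\calS}$. We put $\calX=\prod_k\calX_k$, and $\calY=\Delta(\calB)^{\calS}$ for the adversary. The team's mixed actions at $s$ are $\vx_s=(\vx_{1,s},\dots,\vx_{n,s})$, and $(a,\vx_{-k,s})$ is this profile with player $k$ playing $a$ instead.

\paragraph{Value Function.} A profile $(\vx,\vy)$ induces a reward vector $\vr$ and a transition matrix $\mP$. The adversary's expected discounted rewards $V_s(\vx,\vy)\in[0,H]$ form the vector $\vV=(\mI-\gamma\mP)^{-1}\vr$, and $V_{\vrho}=\vrho^\top\vV$. The \emph{visitation measure} $d^{\vx,\vy}_{\vrho}=\vrho^\top\sum_{t\ge0}\gamma^t\mP^t=\vrho^\top(\mI-\gamma\mP)^{-1}$ is nonnegative and has total mass $H$.

For $\vv\in[0,H]^{\calS}$, define the \emph{one-step value}
\[
Q^{\vv}_s(\bm a,b)=r(s,\bm a,b)+\gamma\sum_{s'}\pr(s'\,|\,s,\bm a,b)\,v(s').
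\]
It lies in $[0,H]$, is nondecreasing in $\vv$, and extends multilinearly to mixed actions. Multiplying the equation $(\mI-\gamma\mP)(\vV-\vv)=\vr+\gamma\mP\vv-\vv$ by $d^{\vx,\vy}_{\vrho}$ gives
\begin{equation}\label{eq:identity}
V_{\vrho}(\vx,\vy)-\vrho^\top\vv=\sum_s d^{\vx,\vy}_{\vrho}(s)\,\big(Q^{\vv}_s(\vx_s,\vy_s)-v(s)\big).
\end{equation}

\paragraph{Nash Equilibrium.} We use the same solution concept as \citet{KAPVCS23}.

\begin{definition}
A profile $(\vx,\vy)$ is an \emph{$\epsilon$-approximate Nash equilibrium} if, for all $k\in[n]$, $\vx_k'\in\calX_k$ and $\vy'\in\calY$,
\[
V_{\vrho}(\vx,\vy')-\epsilon\le V_{\vrho}(\vx,\vy)\le V_{\vrho}((\vx'_k,\vx_{-k}),\vy)+\epsilon.
\]
\end{definition}

\section{Main Result}

Section~\ref{sec:algo} describes the algorithm, Section~\ref{sec:analysis} shows that it stops quickly, and Section~\ref{sec:extend} shows that it stops at an equilibrium. Section~\ref{sec:ipg} then returns to \IPG.

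\subsection{Our Algorithm}\label{sec:algo}

\begin{definition}[Ceiling]
A vector $\vv\in[0,H]^{\calS}$ is a \emph{ceiling} for $\vx\in\calX$ if $Q^{\vv}_s(\vx_s,b)\le v(s)$ for all $s$ and $b$.
\end{definition}

The constant vector $H$ is a ceiling for every policy. Given $\vx$ and a ceiling $\vv$, the \emph{deviation matrix} at $s$ has a row for each pair $(k,a)$ with $a\in\calA_k$, a column for each $b\in\calB$, and entries
\[
\mM_s\big((k,a),b\big)=v(s)-Q^{\vv}_s\big((a,\vx_{-k,s}),b\big).
\]
By the minimax theorem, there are a number $g_s$ (the value), a distribution $\vp$ on rows, and a distribution $\vy_s$ on columns such that every entry of $\vp^\top\mM_s$ is at least $g_s$ and every entry of $\mM_s\vy_s$ is at most $g_s$. Linear programming finds them in polynomial time. Note that $g_s\le v(s)$, since $Q^{\vv}_s\ge0$.

For $\theta\in[0,1]$, the \emph{$\theta$-step at $s$} leaves all other states unchanged and sets
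\begin{equation}\label{eq:step}
\vx'_{k,s}=\vx_{k,s}+\theta\sum_{a\in\calA_k}p(k,a)\,(\ve_a-\vx_{k,s})\qquad\text{for all }k\in[n].
\end{equation}
Algorithm~\ref{alg:cd} repeats such steps. To keep the numbers short, it \emph{rounds} each distribution: all probabilities are rounded down to multiples of $1/K$, and the leftover mass goes to the first action.

\begin{algorithm}[ht]
\caption{\CD}\label{alg:cd}
\begin{algorithmic}[1]
\State Precision $\epsilon\in(0,1]$; \ $\theta\gets\epsilon/(2H^2)$, \ $\alpha\gets\epsilon^2/(8H^3)$, \ $K\gets\lceil NH/\alpha\rceil$
\State $\vx\gets$ any deterministic policy; \ $v(s)\gets H$ for all $s$
\While{some state $s$ has $g_s>\epsilon/H$}
\State take the $\theta$-step at $s$, and round the distributions $\vx_{k,s}$
\State $v(s)\gets v(s)-\alpha$
\EndWhile
\State $\vy_s\gets$ an optimal column strategy of $\mM_s$, for all $s$
\State \Return $(\vx,\vy)$
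\end{algorithmic}
\end{algorithm}

\subsection{Analyzing Ceiling Descent}\label{sec:analysis}

A ceiling can be lowered one state at a time.

\begin{fact}\label{fact:lower}
Let $\vv$ be a ceiling for $\vx$, and let $(\vx',\vv')$ differ from $(\vx,\vv)$ only at $s$. If $\max_bQ^{\vv}_s(\vx'_s,b)\le v'(s)\le v(s)$, then $\vv'$ is a ceiling for $\vx'$.
\end{fact}

Indeed, $0\le\vv'\le\vv$, and so $Q^{\vv'}\le Q^{\vv}$ at every state. The next lemma says how much room a step creates.

\begin{lemma}[Descent]\label{lem:descent}
Let $\vv$ be a ceiling for $\vx$, and let $\vx'$ be the result of the $\theta$-step at $s$. Then
\[
Q^{\vv}_s(\vx'_s,b)\le v(s)-\theta g_s+\theta^2H\qquad\text{for all }b\in\calB.
\]
\end{lemma}

\begin{proof}
Under $\vx'_s$, each player $k$ independently \emph{switches} to action $a$ with probability $\theta p(k,a)$, and otherwise samples from $\vx_{k,s}$. By the union bound, nobody switches with probability at least $1-\theta$. By independence, player $k$ switches to $a$ and nobody else switches with probability at least $\theta p(k,a)(1-\theta)$. These events are disjoint, and the lower bounds sum to $1-\theta^2$. Bounding $Q^{\vv}_s$ by $H$ on the remaining mass $\theta^2$, we get
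\begin{align*}
Q^{\vv}_s(\vx'_s,b)&\le(1-\theta)\,Q^{\vv}_s(\vx_s,b)+\theta(1-\theta)\sum_{k,a}p(k,a)\,Q^{\vv}_s\big((a,\vx_{-k,s}),b\big)+\theta^2H\\
&\le(1-\theta)\,v(s)+\theta(1-\theta)\,(v(s)-g_s)+\theta^2H.
\end{align*}
The second line uses the ceiling inequality and the optimality of $\vp$. Since $v(s)-g_s\ge0$, we may replace $\theta(1-\theta)$ by $\theta$, which gives the claim.
\end{proof}

\begin{proposition}\label{prop:terminate}
Throughout Algorithm~\ref{alg:cd}, $\vv$ is a ceiling for $\vx$. The loop runs at most $8SH^4/\epsilon^2$ times.
\end{proposition}

\begin{proof}
If $g_s>\epsilon/H$, then $\theta g_s-\theta^2H\ge2\alpha$. So after the step, Lemma~\ref{lem:descent} bounds all one-step values at $s$ by $v(s)-2\alpha$. Rounding moves total probability at most $N/K$, and hence raises them by at most $HN/K\le\alpha$. By Fact~\ref{fact:lower}, lowering $v(s)$ by $\alpha$ leaves a ceiling. The sum $\sum_sv(s)$ starts at $SH$, stays nonnegative, and falls by $\alpha$ in each iteration.
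\end{proof}

\subsection{Efficient Extension to Nash Equilibria}\label{sec:extend}

We now use the column strategies.

\begin{lemma}[Extension]\label{lem:extend}
Let $\vv$ be a ceiling for $\vx$, and let $\vy\in\calY$. Suppose that, for each $s$, every entry of $\mM_s\vy_s$ is at most $c(s)$, and that $\sum_sd^{\vz,\vy}_{\vrho}(s)\,c(s)\le\epsilon$ for all $\vz\in\calX$. Then $(\vx,\vy)$ is an $\epsilon$-approximate Nash equilibrium.
\end{lemma}

\begin{proof}
Take any $\vy'\in\calY$ and any unilateral deviation $\vz=(\vx'_k,\vx_{-k})$. The ceiling inequalities give $Q^{\vv}_s(\vx_s,\vy'_s)\le v(s)$. Averaging the entries $(k,a)$ of $\mM_s\vy_s$ over $a\sim\vx'_{k,s}$ gives $Q^{\vv}_s(\vz_s,\vy_s)\ge v(s)-c(s)$. Applying \eqref{eq:identity} to both profiles,
\begin{equation}\label{eq:sandwich}
V_{\vrho}(\vx,\vy')\le\vrho^\top\vv\le V_{\vrho}(\vz,\vy)+\epsilon.
\end{equation}
Setting $\vz=\vx$ gives the adversary's equilibrium condition. Setting $\vy'=\vy$ gives that of player $k$.
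\end{proof}

\begin{theorem}[Computing approximate Nash equilibria]\label{thm:main}
For every $\epsilon\in(0,1]$, Algorithm~\ref{alg:cd} stops after at most $8S/((1-\gamma)^4\epsilon^2)$ iterations and runs in time $\mathrm{poly}(S,N,H,1/\epsilon)$. Its output is a stationary $\epsilon$-approximate Nash equilibrium for every initial distribution $\vrho$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:terminate} bounds the number of iterations. At the end $g_s\le\epsilon/H$ for all $s$. Visitation measures have mass $H$, so Lemma~\ref{lem:extend} applies with $c(s)=\epsilon/H$, whatever $\vrho$ is.

Each iteration makes at most $SN^2$ oracle calls and solves at most $S$ matrix games with at most $N$ rows and columns. The entries of $\vx$ are multiples of $1/K$, and those of $\vv$ have the form $H-j\alpha$ with $j\le H/\alpha$ a nonnegative integer. Thus all numbers have polynomial bit length.
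\end{proof}

This completes the proof of Theorem~\ref{thm:informal}.

\subsection{Consequences for Independent Policy GradientMax}\label{sec:ipg}

Here and in the appendices we adopt the setting of \citet{KAPVCS23}. The distribution $\vrho$ has full support, and the \emph{mismatch coefficient} $D$ satisfies $d^{\vx,\vy}_{\vrho}(s)\le D\rho(s)$ for all $\vx,\vy,s$. We put
\[
\phi(\vx)=\max_{\vy\in\calY}V_{\vrho}(\vx,\vy),\qquad L=\sqrt N H^2,\qquad \ell=2NH^3.
\]

Let $v^{\vx}(s)=\max_{\vy}V_s(\vx,\vy)$. We use the basic facts about finite discounted Markov decision processes \citep[Chapter~6]{Puterman94}: one stationary $\vy$ attains this maximum at all states, the equation $v^{\vx}(s)=\max_bQ^{\vv^{\vx}}_s(\vx_s,b)$ holds, and $\vv^{\vx}$ is computable by linear programming. Thus $\vv^{\vx}$ is a ceiling for $\vx$, and $\phi(\vx)=\vrho^\top\vv^{\vx}$.

Form the deviation matrices of $(\vx,\vv^{\vx})$. Let $\Ext(\vx)\in\calY$ consist of any optimal column strategies for them, and let
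\[
g(\vx)=\max_s\rho(s)\,g_s.
\]
Both are computed by linear programs of polynomial size, which are always feasible. Lemma~\ref{lem:extend} with $c(s)=g(\vx)/\rho(s)$ shows that
\begin{equation}\label{eq:gap}
(\vx,\Ext(\vx))\text{ is an }SD\,g(\vx)\text{-approximate Nash equilibrium.}
\end{equation}
So each of the next two theorems only requires a bound on $g$. Call $\hat\vx\in\calX$ \emph{$\epsilon$-nearly stationary} if it is within distance $\epsilon$ of a minimizer of $\vz\mapsto\phi(\vz)+\ell\|\vz-\hat\vx\|^2$ over $\calX$.

\begin{theorem}\label{thm:extension}
If $\hat\vx$ is $\epsilon$-nearly stationary, then $g(\hat\vx)\le4\ell\epsilon$. Hence $(\hat\vx,\Ext(\hat\vx))$ is a $4SD\ell\epsilon$-approximate Nash equilibrium.
\end{theorem}

Starting from any $\vx^{(0)}\in\calX$, \IPG{} repeats the following exact updates, where $\mathrm{Proj}$ is Euclidean projection:
\[
\vy^{(t+1)}\in\arg\max_{\vy\in\calY}V_{\vrho}(\vx^{(t)},\vy),\qquad
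\vx_k^{(t+1)}=\mathrm{Proj}_{\calX_k}\Big(\vx_k^{(t)}-\eta\nabla_{\vx_k}V_{\vrho}(\vx^{(t)},\vy^{(t+1)})\Big)\quad(k\in[n]).
\]

\begin{theorem}\label{thm:ipg}
Let $\epsilon>0$, and run \IPG{} with
\[
\eta=\frac{\epsilon^2(1-\gamma)^9}{32S^4D^2N^3},\qquad T\ge\frac{512S^8D^4N^4}{\epsilon^4(1-\gamma)^{12}}.
\]
Then at least half of the iterates $\vx^{(0)},\dots,\vx^{(T-1)}$ satisfy $g(\vx^{(t)})\le\epsilon/(SD)$. For each of them, $(\vx^{(t)},\Ext(\vx^{(t)}))$ is an $\epsilon$-approximate Nash equilibrium.
\end{theorem}

A good iterate can be recognized by evaluating $g$, and $\lceil\log_2(1/\delta)\rceil$ random iterates include one with probability at least $1-\delta$. The proofs are in Appendices~\ref{app:extension} and~\ref{app:ipg}. The routine $\Ext$ has fewer constraints than the linear program of \citet{KAPVCS23}; Remark~\ref{rem:lp} shows that their constraints can be used as well.

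\section{Further Related Work}

We mention only the work nearest to our argument.

\paragraph{Team Games.} \citet{vSK97} showed that a team-maxmin profile of a normal-form game extends to a Nash equilibrium. \citet{AKPVM23} extended approximate stationary points and proved $\mathsf{CLS}$-completeness, with a Moreau envelope as the potential. Our deviation matrix is a variant of the linear programs in these two papers, used at every step to choose a direction, as in the method of feasible directions \citep{Zoutendijk60}. For polymatrix games with independent adversaries, \citet{HMN25} avoid the Moreau envelope through KKT points and obtain a $1/\epsilon^2$ rate. None of these games have states. With two players on each side, the problem is $\mathsf{PPAD}$-complete even at inverse polynomial precision \citep{APSY26}.

\paragraph{Multi-agent RL.} The algorithm of \citet{KYP24} learns from sampled trajectories, a task we do not address. \citet{MSV26} compute nonstationary equilibria of finite-horizon games with one adversary, and prove hardness for several adversaries. \citet{BHMST26} use value iteration for independently randomizing teams with reachability objectives. Their target is the team's optimal guarantee, so each local step is a global optimization over product strategies; our local steps are matrix games.

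\citet[Section~2.3]{KAPVCS23} also remark, without a separate theorem or proof, that a potential function for the team can replace identical payoffs. We make no such claim. Read literally, that definition includes all two-player general-sum games, since a second team member with a single action can absorb the sum of the payoffs.

\section{Conclusions}

The tractability of adversarial team Markov games follows from the minimax theorem applied at each state. The row strategy lowers a bound on the adversary's value, and the column strategy certifies an equilibrium. The argument also places the problem in $\mathsf{PLS}$ when $\epsilon$ and $\gamma$ are given in binary, because each iteration remains polynomial in their bit lengths and decreases $\sum_sv(s)$. We do not know whether the factor $(1-\gamma)^{-4}$ can be improved, or whether independent learners can match the $1/\epsilon^2$ rate.

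\appendix

\section{Additional Preliminaries}

We first restate the descent lemma in terms of $\phi$.

\begin{lemma}\label{lem:phi}
For every $\vx\in\calX$ and $0\le\theta\le g(\vx)/H$, there is $\vx'\in\calX$ with
\[
\|\vx'-\vx\|\le\sqrt2\,\theta\qquad\text{and}\qquad\phi(\vx')\le\phi(\vx)-\theta g(\vx)+\theta^2H.
\]
\end{lemma}

\begin{proof}
Choose $s$ with $g(\vx)=\rho(s)g_s$, so that $\theta\le g_s/H\le1$. Let $\vx'$ be the result of the $\theta$-step at $s$. The distance bound follows from \eqref{eq:step} and the triangle inequality, since a simplex has diameter at most $\sqrt2$. By Lemma~\ref{lem:descent} and Fact~\ref{fact:lower}, lowering $v^{\vx}(s)$ by $\theta g_s-\theta^2H\ge0$ gives a ceiling $\vv'$ for $\vx'$. By \eqref{eq:identity},
\[
\phi(\vx')\le\vrho^\top\vv'=\phi(\vx)-\rho(s)(\theta g_s-\theta^2H)\le\phi(\vx)-\theta g(\vx)+\theta^2H.\qedhere
\]
\end{proof}

The following estimates are standard (see \citealp{AKLM21} for one agent), and we include the proof. Gradients are those of the rational function $(\mI-\gamma\mP)^{-1}\vr$, which is defined on a neighborhood of $\calX$.

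\begin{lemma}\label{lem:smooth}
Fix $\vy\in\calY$ and any initial distribution $\bm\mu$, and let $f=V_{\bm\mu}(\cdot,\vy)$. For all $\vx,\vz\in\calX$,
\[
\|\nabla f(\vx)\|\le L\qquad\text{and}\qquad\langle\nabla f(\vx),\vz-\vx\rangle\le f(\vz)-f(\vx)+\tfrac\ell2\|\vz-\vx\|^2.
\]
In particular, $\phi$ and each map $\vx\mapsto v^{\vx}(s)$ are $L$-Lipschitz on $\calX$.
\end{lemma}

\begin{proof}
Let dots denote derivatives at $\vx\in\calX$ in an arbitrary direction $\vu$. Put $\sigma=\sqrt N\|\vu\|$, so that $\sum_k\|\vu_{k,s}\|_1\le\sigma$ for each $s$. By the product rule, the first two derivatives of $\bigotimes_k\vx_{k,s}$ have $\ell_1$-norm at most $\sigma$ and $\sigma^2$. In the sup norm and its operator norm, $\dot\vr$ and $\dot\mP$ are therefore bounded by $\sigma$, while $\ddot\vr$ and $\ddot\mP$ are bounded by $\sigma^2$. Differentiate $\vV=\vr+\gamma\mP\vV$ twice, and use that $\vV$ and $(\mI-\gamma\mP)^{-1}$ have norm at most $H$:
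\begin{align*}
\|\dot\vV\|_\infty&\le H\,\|\dot\vr+\gamma\dot\mP\vV\|_\infty\le H^2\sigma=L\|\vu\|,\\
\|\ddot\vV\|_\infty&\le H\,\|\ddot\vr+\gamma\ddot\mP\vV+2\gamma\dot\mP\dot\vV\|_\infty\le H^2(1+2\gamma H)\sigma^2\le\ell\|\vu\|^2.
\end{align*}
The first line bounds the gradient. The second gives the other inequality, by Taylor's theorem on the segment from $\vx$ to $\vz$. Finally, a maximum of $L$-Lipschitz functions is $L$-Lipschitz.
\end{proof}

\section{Proof of Extendibility to Nash Equilibria}\label{app:extension}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $\tilde\vx$ minimize $\phi(\cdot)+\ell\|\cdot-\hat\vx\|^2$, with $\|\tilde\vx-\hat\vx\|\le\epsilon$. If $g(\tilde\vx)>0$, apply Lemma~\ref{lem:phi} at $\tilde\vx$ with a small $\theta>0$. By minimality,
\[
\theta g(\tilde\vx)-\theta^2H\le\phi(\tilde\vx)-\phi(\vx')\le\ell\big(\|\vx'-\hat\vx\|^2-\|\tilde\vx-\hat\vx\|^2\big)\le\ell\big(2\sqrt2\,\theta\epsilon+2\theta^2\big).
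\]
Dividing by $\theta$ and letting $\theta\to0$ shows that $g(\tilde\vx)\le2\sqrt2\,\ell\epsilon$.

Now compare the deviation matrices at $\hat\vx$ and $\tilde\vx$. The two ceilings differ by at most $L\epsilon$ in each coordinate, by Lemma~\ref{lem:smooth}. At each state, the product distributions of the players other than $k$ differ by at most $\sqrt N\epsilon$ in $\ell_1$-norm. So corresponding entries differ by at most $L\epsilon+\gamma L\epsilon+H\sqrt N\epsilon\le3L\epsilon$, and the same holds for the values of the matrices. Since $L\le\ell/(2\sqrt2)$, we get $g(\hat\vx)\le(2\sqrt2\,\ell+3L)\epsilon\le4\ell\epsilon$. Now apply \eqref{eq:gap}.
\end{proof}

\begin{remark}\label{rem:lp}
In our notation, with $\vv=\vv^{\vx}$, the routine \texttt{AdvNashPolicy} of \citet{KAPVCS23} seeks vectors $\vlam_s\in\R^{\calB}_{\ge0}$ that satisfy, entrywise and for certain tolerances $\kappa_1,\kappa_2$,
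\[
\mM_s\vlam_s\le\kappa_1,\qquad\big|\lambda_s(b)\big(v(s)-Q^{\vv}_s(\vx_s,b)\big)\big|\le\kappa_2,\qquad\rho(s)\le\sum_b\lambda_s(b)\le H.
\]
It then normalizes each $\vlam_s$. If $\kappa_1,\kappa_2\ge g(\vx)$ and $\vy=\Ext(\vx)$, then $\vlam_s=\rho(s)\vy_s$ is feasible. Only the middle constraint needs checking. Its terms are nonnegative, and their sum over $b$ is the average of the entries $(1,a)$ of $\mM_s\vlam_s$ over $a\sim\vx_{1,s}$, so it is at most $g(\vx)$. Conversely, any feasible solution normalizes to an $SD\kappa_1$-approximate equilibrium, by Lemma~\ref{lem:extend} with $c(s)=\kappa_1/\rho(s)$. Hence this routine may replace $\Ext$, with both tolerances set to $4\ell\epsilon$ in Theorem~\ref{thm:extension} and to $\epsilon/(SD)$ in Theorem~\ref{thm:ipg}.
\end{remark}

\section{Convergence of Independent Policy GradientMax}\label{app:ipg}

\begin{proof}[Proof of Theorem~\ref{thm:ipg}]
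Let $\psi(\vx)=\min_{\vz\in\calX}\{\phi(\vz)+\ell\|\vz-\vx\|^2\}\in[0,H]$ be the Moreau envelope of $\phi$. We have $g\ge0$, because the row strategy that picks player $1$ and $a\sim\vx_{1,s}$ guarantees a nonnegative payoff in $\mM_s$. Lemma~\ref{lem:phi} with $\theta=g(\vx)/(6\ell)$, together with $H\le\ell$, gives
\begin{equation}\label{eq:envelope}
\phi(\vx)-\psi(\vx)\ge\theta g(\vx)-\theta^2(H+2\ell)\ge\frac{g(\vx)^2}{12\ell}.
\end{equation}

The next computation is the usual one for subgradient methods \citep{DD19,JNJ20}, also used by \citet{KAPVCS23}. Write $\vx=\vx^{(t)}$ and $f=V_{\vrho}(\cdot,\vy^{(t+1)})$, and let $\vz$ attain $\psi(\vx)$. Since $f(\vx)=\phi(\vx)$ and $f(\vz)\le\phi(\vz)$, Lemma~\ref{lem:smooth} gives $\langle\nabla f(\vx),\vz-\vx\rangle\le\psi(\vx)-\phi(\vx)$. The players' separate projections form the projection onto $\calX$, which is nonexpansive and fixes $\vz$. Therefore
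\begin{align*}
\psi(\vx^{(t+1)})&\le\phi(\vz)+\ell\|\vx-\eta\nabla f(\vx)-\vz\|^2\\
&\le\psi(\vx)-2\eta\ell\big(\phi(\vx)-\psi(\vx)\big)+\eta^2\ell L^2.
\end{align*}
Sum over $t$ and apply \eqref{eq:envelope}:
\[
\frac1T\sum_{t=0}^{T-1}g(\vx^{(t)})^2\le12\ell\left(\frac H{2\eta\ell T}+\frac{\eta L^2}2\right).
\]
For the stated $\eta$ and $T$, each term in the parentheses is at most $\epsilon^2/(64S^4D^2N^2H^5)$. As $\ell=2NH^3$ and $N\ge2$, the right-hand side is at most
\[
\frac{3\epsilon^2}{4S^4D^2NH^2}\le\frac38\left(\frac\epsilon{SD}\right)^2.
\]
By Markov's inequality, at least half of the iterates have $g(\vx^{(t)})\le\epsilon/(SD)$, and \eqref{eq:gap} finishes the proof.
\end{proof}

\end{document}
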